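\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[Embeddedness of Kobayashi surfaces]{Embeddedness of the analytic
extensions of Kobayashi surfaces in Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kobayashi surfaces are maximal surfaces of genus zero in Lorentz-Minkowski
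3-space which extend analytically across their fold singularities to zero
mean curvature surfaces of mixed type. Those of principal type and order $n$
are described by $2n$ angles $\alpha_j$, and include the Jorge-Meeks type
maximal surface. We show that their extensions are properly embedded if and
only if $\alpha_{j+2}-\alpha_j\le 2\pi/(n-1)$ for all $j$. For arbitrary
Kobayashi surfaces the corresponding condition is always necessary. It is
sufficient for $n\le3$, but not for any $n\ge4$.
\end{abstract}
\maketitle

\section*{Introduction}

A space-like maximal surface in Lorentz-Minkowski 3-space $\R^3_1$ can be
continued analytically across a curve of fold singularities, where it
becomes time-like (cf.\ \cite{G}, \cite{Kl}). Sometimes the resulting zero
mean curvature surface is embedded, as are the two entire graphs of Kobayashi
\cite{K} and the triply periodic surfaces of \cite{FRUYY}. Fujimori,
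Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{FKKRUY1} proved that the
maximal surface $\mathcal J_n$ corresponding to the Jorge-Meeks $n$-noid
extends to a properly embedded surface for each $n\ge2$.

In \cite{FKKRUY2}, the same authors placed $\mathcal J_n$ in the class of
\emph{Kobayashi surfaces} of order $n$. Such a surface is determined by its
Gauss map $g$, a Blaschke product of degree $n-1$, and by $2n$ ends
$e^{\imag\alpha_j}$ on the unit circle, which may coincide. It is of
\emph{principal type} if $g=z^{n-1}$. They constructed the analytic extension
$\tilde f$ of each Kobayashi surface $f$, gave sufficient conditions for
$\tilde f$ to be a proper immersion, and found a $(4n-7)$-parameter family
of entire graphs for each $n\ge3$. Further entire graphs of mixed type appear
in \cite{A} and \cite{KU}. As far as we know, embeddedness of $\tilde f$ has
been established only for $\mathcal J_n$, for entire graphs, and for explicit
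examples of low order.

In this paper we determine all embedded surfaces of principal type:
\emph{$\tilde f$ is a proper embedding if and only if}
\[
 \alpha_{j+2}-\alpha_j\le\frac{2\pi}{n-1}\qquad\text{\emph{for all} }j
\]
(Theorem \ref{thm:main}). No symmetry is assumed, and multiple ends and the
cases of equality are included. The surface $\mathcal J_n$, for which the
left-hand side is $2\pi/n$, is one point of this $(2n-1)$-dimensional convex
polytope.

The condition makes sense for any $g$. It says that two adjacent arcs between
the ends are together mapped by $g$ at most once around the circle. One would
expect it to characterize embeddedness of all Kobayashi surfaces. We show in
Theorem \ref{thm:general} that it is always necessary, that it is sufficient
for $n\le3$, and that it is \emph{not} sufficient for any $n\ge4$. We also
give a sufficient condition valid for every $g$. A complete criterion for
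non-principal surfaces of order $n\ge4$ is not obtained here.

The proof in \cite{FKKRUY1} rests on dihedral symmetry and explicit formulas.
We use instead the continuity method familiar from minimal surface theory
(cf.\ \cite{HK}). There a first self-contact is ruled out by the maximum
principle, which is not available on the time-like part. Our substitute is to
separate by a plane any two time-like pieces that could touch.

\section{Preliminaries}

The signature of $\R^3_1$ is $(-++)$. We fix $n\ge2$, set $m:=n-1$, and
denote the open unit disk by $\D$.

\begin{definition}[\cite{FKKRUY2}]
Take $b_1,\dots,b_m\in\D$ and real numbers $\alpha_j$ $(j\in\Z)$ with
$\alpha_j\le\alpha_{j+1}$ and $\alpha_{j+2n}=\alpha_j+2\pi$, and set
\[
 g=\prod_{i=1}^m\frac{z-b_i}{1-\bar b_iz},\qquad
 \omega=\frac{\imag\prod_{i=1}^m(1-\bar b_iz)^2\,dz}
 {\prod_{j=0}^{2n-1}(e^{-\imag\alpha_j/2}z-e^{\imag\alpha_j/2})}.
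\]
The \emph{Kobayashi surface of order $n$} with these data is
\[
 f=\Re F,\qquad F=\int_0^z\bigl(-2g,1+g^2,\imag(1-g^2)\bigr)\omega .
\]
It is of \emph{principal type} if all $b_i$ vanish. We call the $\alpha_j$
its \emph{ends}. An end $\alpha_j$ is \emph{simple} if it differs from
$\alpha_{j\pm1}$.
\end{definition}

Write $g(e^{\imag\theta})=e^{\imag\phi(\theta)}$, so that $\phi'>0$ and
$\phi(\theta+2\pi)=\phi(\theta)+2\pi m$. On the unit circle
$dF=h(\theta)\nu(\phi(\theta))\,d\theta$, where
\[
 \nu(\varphi):=(-1,\cos\varphi,\sin\varphi),\qquad
 h(\theta):=c_0\frac{\prod_i|e^{\imag\theta}-b_i|^2}
 {\prod_{j=0}^{2n-1}\sin\frac{\theta-\alpha_j}2}
\]
and $c_0\ne0$ is real. Hence the residues of $dF$ are real, $f$ is
single-valued, and $\gamma(\theta):=f(e^{\imag\theta})$ is a null curve with
$\gamma'=h\,\nu(\phi)$. We set
\[
 I_j:=(\alpha_j,\alpha_{j+1}),\qquad \phi_j:=\phi(\alpha_j),\qquad
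 \Delta_j:=\phi_{j+1}-\phi_j ,
\]
and let $J_j$ and $\bar J_j$ be the images of $(\phi_j,\phi_{j+1})$ and
$[\phi_j,\phi_{j+1}]$ in $S^1=\R/2\pi\Z$.

\begin{definition}
The \emph{gap condition} is
\begin{equation}\tag{G}\label{G}
 \Delta_j+\Delta_{j+1}\le2\pi\qquad\text{for all }j.
\end{equation}
We call $f$ \emph{strict} if all its ends are simple and all these
inequalities are strict.
\end{definition}

For the principal type $\phi(\theta)=m\theta$, and \eqref{G} is the condition
in the introduction. Since $\phi_{j+2n}-\phi_j=2\pi(n-1)$, \eqref{G} implies
\begin{equation}\label{eq:steps}
 2\pi(l-1)\le\phi_{j+2l}-\phi_j\le2\pi l\qquad(0\le l\le n).
\end{equation}
For strict $f$ and $0<l<n$, both inequalities are strict. The case $l=2$
shows that under \eqref{G} at most four ends coincide.

The surface $\mathcal J_n$ is of principal type with
$\alpha_{2j}=\alpha_{2j+1}=2\pi j/n$. The \emph{Scherk type} surface
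$\mathcal S_n$ is of principal type with $\alpha_j=\pi j/n$. It is strict,
and its analytic extension is an entire graph, by \cite{FKKRUY2}. The
sequences $(\phi_j)$ satisfying \eqref{G} form a convex set, and moving
linearly from any of them towards the sequence of $\mathcal S_n$ produces
strict data at once.

\section{Analytic extension of $f$}

We recall the extension of \cite{FKKRUY1} and \cite{FKKRUY2} in a form suited
to multiple ends. Let $\mathcal T$ be the real span of $1,\cos\theta,\sin\theta$,
and set
\[
 \Omega:=\{X\in\mathcal T\,;\,X(\alpha_j)>0\text{ for all }j\}/\R_{>0}.
\]
We regard $\Omega$ as an open convex subset of the unit sphere of
$\mathcal T$, so it is diffeomorphic to $\R^2$. (The point $(u,\theta_0)$ of
those papers is $X=u-\cos(\theta-\theta_0)$, and their point at infinity is
$X=1$.) Define
\begin{equation}\label{eq:ext}
 \tilde f(X):=\frac12\sum_\alpha\Res_{\theta=\alpha}
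 \bigl(h(\theta)\nu(\phi(\theta))\log X(\theta)\bigr),
\end{equation}
where $\alpha$ runs over the distinct ends modulo $2\pi$. The residues of
$dF$ sum to zero, so $\tilde f\colon\Omega\to\R^3_1$ is a well-defined
analytic map.

The non-negative elements of $\Omega$ are
$X_z:=|e^{\imag\theta}-z|^2$, where $z\in\overline\D$ is not an end. Any
other element is negative exactly on an interval $(s,s')$ free of ends, and
so lies in one of the \emph{wings}
\[
 W_j:=\{X_{s,s'}\,;\,\alpha_j<s<s'<\alpha_{j+1}\},\qquad
 X_{s,s'}:=4\sin\frac{\theta-s}2\sin\frac{\theta-s'}2 .
\]

\begin{proposition}\label{prop:ext}
We have $\tilde f(X_z)=f(z)$ and
$\tilde f(X_{s,s'})=\frac12\bigl(\gamma(s)+\gamma(s')\bigr)$.
\end{proposition}

\begin{proof}
The residue theorem for $dF(w)/(z-w)$ gives
$\partial_z\tilde f(X_z)=F'(z)/2$, and $\tilde f(X_0)=0$. This proves the
first formula. The second follows from
$X_{s,s'}^2=X_{e^{\imag s}}X_{e^{\imag s'}}$.
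\end{proof}

Thus $\tilde f$ is the \emph{analytic extension} of $f$. Where it is regular,
each wing is a time-like minimal surface. At a simple end, the residue $A_j$
of $dF$ is a non-zero multiple of $\nu(\phi_j)$, and
\begin{equation}\label{eq:log}
 \gamma(\theta)=A_j\log|\theta-\alpha_j|+\gamma_j(\theta)
\end{equation}
with $\gamma_j$ analytic near $\alpha_j$. If all ends are simple, the $A_j$
point alternately to the future and to the past, and
\begin{equation}\label{eq:simple}
 \tilde f(X)=\frac12\sum_{j=0}^{2n-1}A_j\log X(\alpha_j).
\end{equation}

We write $f_k\to f$ if the data $b_i,\alpha_j$ of $f_k$ converge to those of
$f$, and give the index $k$ to objects belonging to $f_k$. Writing
\eqref{eq:ext} with contour integrals, we see that then
$\tilde f_k\to\tilde f$ smoothly on compact subsets of $\Omega$.

\section{Properness of $\tilde f$}

We need properness in a uniform version, in which ends may collide.

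\begin{proposition}\label{prop:proper}
Let $f_k\to f$ satisfy \eqref{G}, and let $X_k\in\Omega_k$. If
$\tilde f_k(X_k)$ is bounded, then a subsequence of $X_k$ converges to a
point of $\Omega$. In particular, $\tilde f$ is proper.
\end{proposition}

\begin{proof}
We may assume that $X_k\to X$ in the unit sphere of $\mathcal T$. Suppose
that $X\notin\Omega$.

\smallskip\noindent\emph{Case 1: $X$ takes a negative value.}
Then $X_k=X_{s_k,s'_k}$ lies in the $j$-th wing of $f_k$ for a fixed $j$ with
$I_j\ne\emptyset$, and $s_k\to\alpha_j$ or $s'_k\to\alpha_{j+1}$. Let
$\theta_k$ be the point where $\phi$ takes the middle value
$\mu_k=(\phi_j+\phi_{j+1})/2$, all computed for $f_k$. Let $L_k$ be the linear
form with $L_k\nu(\varphi)=\sin(\varphi-\mu_k)$. On the $j$-th interval
$(L_k\gamma_k)'$ changes sign only at $\theta_k$, so
$L_k\gamma_k-L_k\gamma_k(\theta_k)$ has constant sign there. The derivatives
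converge to $h\sin(\phi-\mu)$, where $\mu=\lim\mu_k$. This function has poles
at both $\alpha_j$ and $\alpha_{j+1}$: this is clear if $\Delta_j<2\pi$, and
if $\Delta_j=2\pi$ then \eqref{G} forces both ends to be multiple. Fatou's
lemma and Proposition \ref{prop:ext} give
$|L_k\tilde f_k(X_k)|\to\infty$, a contradiction.

\smallskip\noindent\emph{Case 2: $X\ge0$.}
Then $X$ is a positive multiple of $1-\cos(\theta-\alpha)$ for an end
$\alpha$. Let $\beta_1,\dots,\beta_r$ $(r\le4)$ be the ends of $f_k$ tending
to $\alpha$. Near $\alpha$ write $\gamma_k'=V_k/\prod_i(\theta-\beta_i)$. The
$V_k$ converge to an analytic function $V$, and $V,V',V''$ are linearly
independent at $\alpha$ because $\phi'>0$. Set $v:=\log X_k$, so that
$v(\beta_r)\to-\infty$. The other ends contribute a bounded term to
\eqref{eq:ext}. Hence the divided difference
\[
 [\beta_1,\dots,\beta_r](V_kv)
 =\sum_{i=1}^r[\beta_1,\dots,\beta_i]V_k\cdot[\beta_i,\dots,\beta_r]v
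\]
is bounded (see \cite{dB} for this Leibniz rule). Here
$[\beta_1,\dots,\beta_i]V_k\to V^{(i-1)}(\alpha)/(i-1)!$. If $r\le3$, linear
independence makes $v(\beta_r)$ bounded, a contradiction.

If $r=4$, we find that $[\beta_3,\beta_4]v$ and $[\beta_2,\beta_3,\beta_4]v$
are $O(|v(\beta_4)|)$. Let $\Pi$ be the quadratic polynomial interpolating
$v$ at $\beta_2,\beta_3,\beta_4$, with multiplicities. On the interval spanned
by these points, $\Pi=(1+o(1))v(\beta_4)$ and $\Pi',\Pi''=O(|v(\beta_4)|)$, so
$(e^\Pi)''\to0$ uniformly. Therefore
$[\beta_2,\beta_3,\beta_4]X_k=[\beta_2,\beta_3,\beta_4]e^\Pi\to0$. But this
quantity tends to $X''(\alpha)/2>0$.
\end{proof}

\section{Immersedness of $\tilde f$}

\begin{proposition}\label{prop:imm}
The map $\tilde f$ is an immersion if and only if $\Delta_j\le2\pi$ for all
$j$. In particular, it is an immersion under \eqref{G}.
\end{proposition}

\begin{proof}
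On $\D$ we have $|g|<1$ and $\omega\ne0$, so $f$ is regular. Near a point
$X_{e^{\imag s}}$, write $X=\cos\sqrt y-\cos(\theta-x)$. Then $(x,y)$ are
analytic coordinates and
$\tilde f=\gamma(x)+\frac y2\gamma''(x)+O(y^2)$, where $\gamma'$ and
$\gamma''$ are independent because $\phi'>0$. Finally, $X_{s,s'}\in W_j$ is
singular exactly when $\phi(s')-\phi(s)\in2\pi\Z$, and such a point exists
exactly when $\Delta_j>2\pi$.
\end{proof}

A linear form on $\R^3_1$ is determined by its values on the vectors
$\nu(\varphi)$, and these may be prescribed by any element of $\mathcal T$.
Assuming \eqref{G}, define a linear form $\Lambda_X$ by
\[
 \Lambda_X\nu(\varphi):=
 \begin{cases}
 |e^{\imag\varphi}-g(z)|^2&(X=X_z),\\[2pt]
 4\sin\frac{\varphi-\phi(s)}2\sin\frac{\varphi-\phi(s')}2&(X=X_{s,s'}).
 \end{cases}
\]
It is non-zero, and continuous in $X\in\Omega$ and in the data. It
annihilates $F'(z)$ in the first case, and $\gamma'(s),\gamma'(s')$ in the
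second. So $\Lambda$ is a conormal field along $\tilde f$. We call $(j,j')$ a
\emph{covering pair} if $J_j\cup J_{j'}=S^1$.

\begin{lemma}\label{lem:cover}
Assume \eqref{G}, and set $x_j:=\phi_j/2\pi$.
\begin{enumerate}[\rm(1)]
\item If $\Lambda_X$ is a negative multiple of $\Lambda_Y$, then $X\in W_j$
and $Y\in W_{j'}$ for a covering pair $(j,j')$.
\item If $(0,j')$ is a covering pair with $0\le j'<2n$, then $j'=2K$ with
$2\le K\le n-2$, and
\begin{equation}\label{eq:cover}
 x_0<x_{2K+1}-K\le x_{2K}+1-K<x_1 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $\Lambda_X\nu$ and $\Lambda_Y\nu$ change sign, so $X$ and $Y$ lie in
wings $W_j$ and $W_{j'}$. The set where $\Lambda_X\nu\le0$ lies in $J_j$, and
the set where $\Lambda_Y\nu\le0$ lies in $J_{j'}$. These two sets cover $S^1$.

(2) We have $j'\ne0$ since $J_0\ne S^1$. The complement of $J_{j'}$ lies in
$J_0$, so $x_0<x_{j'+1}-K\le x_{j'}+1-K<x_1$ for an integer $K$. Hence
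$1<K<m$. By \eqref{eq:steps}, $x_{2K}-x_0\le K<x_{j'+1}-x_0$ and
$x_{2K+1}-x_1\ge K-1>x_{j'}-x_1$. Thus $j'=2K$.
\end{proof}

\section{Embeddedness of $\tilde f$}

\subsection{Outline}
We first show that \eqref{G} is necessary. We then show that embeddedness is
an open property of strict surfaces, and that it can be lost in a limit only
if the wings of a covering pair meet. All this holds for every $g$. Finally
we prove that, for the principal type, such wings are separated by a plane.

\subsection{Necessity of the gap condition}
Let $\alpha_j$ be a simple end with $\Delta_{j-1},\Delta_j\le2\pi$. Define a
linear map $\pr\colon\R^3_1\to\R^2$ with kernel $\R A_j$ by
$\pr\nu(\phi_j+\varphi)=\pm(\sin\varphi,1-\cos\varphi)$. By \eqref{eq:log},
the curve $c:=\pr\gamma$ is analytic on $(\alpha_{j-1},\alpha_{j+1})$. For a
suitable choice of sign,
\begin{equation}\label{eq:c}
 c'=2\Bigl|h\sin\frac\varphi2\Bigr|
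 \Bigl(\cos\frac\varphi2,\sin\frac\varphi2\Bigr),
 \qquad\varphi:=\phi-\phi_j\in(-\Delta_{j-1},\Delta_j).
\end{equation}
So $c$ is regular, and its tangent turns monotonically through the angle
$(\Delta_{j-1}+\Delta_j)/2$.

\begin{proposition}\label{prop:nec}
If $\tilde f$ is a proper embedding, then \eqref{G} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:imm}, all $\Delta_j\le2\pi$. Suppose that
$\Delta_{j-1}+\Delta_j>2\pi$. Then both terms are positive, so $\alpha_j$ is
simple and $c$ is defined. The time coordinate of $\gamma$ maps $I_j$
monotonically onto $\R$. If $c$ were bounded on $I_j$, we could let
$s\to\alpha_j$ and $s'\to\alpha_{j+1}$ with $\gamma(s)+\gamma(s')$ bounded,
contradicting properness. So $c$ is unbounded on $I_j$, and likewise on
$I_{j-1}$.

Translate so that $c(\alpha_j)=0$. By \eqref{eq:c}, the two halves of $c$ are
graphs $\xi=\xi_\pm(\eta)$ over intervals $(0,\eta_\pm)$ of the second axis,
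with slope $\cot(\varphi/2)$. Here $\xi_+$ is strictly concave and $\xi_-$ is
strictly convex. Thus $\xi_+-\xi_-$ is strictly concave and positive for
small $\eta$. It also takes negative values. Indeed, if
$\eta_+=\eta_-=\infty$, its slope tends to
$\cot(\Delta_j/2)+\cot(\Delta_{j-1}/2)\in[-\infty,0)$. If instead, say,
$\eta_+$ is finite and $\eta_+\le\eta_-$, then $\xi_+\to-\infty$ while $\xi_-$
is bounded below. Hence $c$ has a transversal double point
$c(s_0)=c(s'_0)$ with $s'_0<\alpha_j<s_0$.

By \eqref{eq:log}, the equation
$\gamma(\alpha_j+\epsilon)+\gamma(s)=\gamma(\alpha_j-\epsilon e^\rho)+\gamma(s')$
for $\epsilon>0$ reads
\[
 -\rho A_j+\gamma(s)-\gamma(s')
 +\gamma_j(\alpha_j+\epsilon)-\gamma_j(\alpha_j-\epsilon e^\rho)=0 .
\]
At $\epsilon=0$ this has a non-degenerate solution $(\rho_0,s_0,s'_0)$. By the
implicit function theorem it is solvable for small $\epsilon>0$, so
$\tilde f(W_j)$ meets $\tilde f(W_{j-1})$. This is a contradiction.
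\end{proof}

\subsection{Deformations}

\begin{proposition}\label{prop:closed}
Let $f_k\to f$ satisfy \eqref{G}, with each $\tilde f_k$ injective. If
$\tilde f(W_j)\cap\tilde f(W_{j'})=\emptyset$ for every covering pair of $f$,
then $\tilde f$ is injective.
\end{proposition}

\begin{proof}
All these maps are proper immersions. Suppose that a point $Q$ has at least
two preimages under $\tilde f$. The finitely many sheets through $Q$ have a
common tangent plane, since a transversal intersection would persist for
$\tilde f_k$. Take a short segment through $Q$, transversal to this plane and
meeting $\tilde f(\Omega)$ only at $Q$. By Proposition \ref{prop:proper}, for
large $k$ it crosses $\tilde f_k(\Omega_k)$ transversally once for each sheet,
and nowhere else. A properly embedded plane divides $\R^3$ into two
components, so the conormal has opposite signs on the segment at consecutive
crossings. In the limit, two preimages of $Q$ have opposite conormal
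directions. This contradicts the assumption, by Lemma \ref{lem:cover} (1).
\end{proof}

To prove openness, we must prevent double points from coming in from
infinity.

\begin{lemma}\label{lem:cones}
Let $f$ be strict. Then the $2n$ rays $\R_{>0}A_j$ are distinct, and the
$2n$ cones $C_j:=\R_{>0}A_j+\R_{>0}A_{j+1}$ are mutually disjoint and consist
of space-like vectors.
\end{lemma}

\begin{proof}
Two rays can agree only if their indices have the same parity, and this is
excluded by \eqref{eq:steps}. The null vectors $A_j,A_{j+1}$ are independent
and have opposite time orientations, so $C_j$ is space-like. Since
$A_{j-1},A_j,A_{j+1}$ are independent, $C_{j-1}\cap C_j=\emptyset$.

Among the two numbers $\phi_i-2\pi\lfloor i/2\rfloor$ $(i=j,j+1)$, let $u$ be
the one with even $i$ and $v$ the one with odd $i$. Define $u',v'$ in the
same way from $j'$, where $j+1<j'<j+2n-1$. Strictness and \eqref{eq:steps}
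give
\[
 u<v<u+2\pi,\quad u'<v',\quad u-2\pi<u'<u,\quad v-2\pi<v'<v .
\]
If $C_j$ met $C_{j'}$, a positive combination of $\nu(u),\nu(v')$ would equal
one of $\nu(u'),\nu(v)$. Then the chords of the unit circle joining $u$ to
$v'$ and $u'$ to $v$ would meet. However, $u'$ and $v-2\pi$ both lie in
$(u-2\pi,v')$ if $v'\le u$, and both lie in $(v'-2\pi,u)$ if $v'>u$. So the
chords are disjoint.
\end{proof}

\begin{proposition}\label{prop:open}
If $f$ is strict, $\tilde f$ is injective and $f_k\to f$, then $\tilde f_k$ is
injective for large $k$.
\end{proposition}

\begin{proof}
Otherwise there are $X_k\ne Y_k$ with $\tilde f_k(X_k)=\tilde f_k(Y_k)$,
converging along a subsequence to $X,Y\in\overline\Omega$. Let $Z(X)$ be the
set of $j$ modulo $2n$ with $X(\alpha_j)=0$. It is empty, a single index, or
two adjacent indices. If $Z(X)\ne\emptyset$, then by \eqref{eq:simple} the
sequence $-\tilde f_k(X_k)$ diverges, and its directions accumulate in the
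closed cone generated by the $A_j$ with $j\in Z(X)$.

We claim that $X=Y$. If $Z(X)$ is empty, then so is $Z(Y)$, and we use the
injectivity of $\tilde f$. Otherwise Lemma \ref{lem:cones} yields
$j\in Z(X)\cap Z(Y)$. Then $X=X_{\alpha_j,s}$ for some
$s\in[\alpha_{j-1},\alpha_{j+1}]$, and similarly for $Y$. Apply to
\eqref{eq:simple} the projection $\pr_k$ along the $j$-th residue of $f_k$.
If $s$ is an interior point, $\pr_k\tilde f_k(X_k)$ tends to
$\frac12(c(\alpha_j)+c(s))$. If $s=\alpha_{j\pm1}$, it diverges in the
direction of $-\pr A_{j\pm1}$. These two directions are independent, and $c$
is injective since its tangent turns by less than $\pi$. The claim follows.

Near $X$, take coordinates on the sphere which depend smoothly on the data
and include the evaluations at the ends with $j\in Z(X)$. Replace those
evaluations by their logarithms. A small coordinate rectangle around $X$ then
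meets $\Omega_k$ in a convex set, on which the Jacobian matrix of
$\tilde f_k$ is uniformly close to a constant matrix. This matrix has rank
two: by Proposition \ref{prop:imm} if $Z(X)=\emptyset$, by the regularity of
$c$ if $Z(X)=\{j\}$, and by the independence of $A_j,A_{j+1}$ if
$Z(X)=\{j,j+1\}$. So $\tilde f_k$ is injective on that set for large $k$, a
contradiction.
\end{proof}

\subsection{Separation of wings}
In this subsection $f$ is of principal type. We parametrize the unit circle
by $z=e^{2\pi\imag x/m}$, so that $g=e^{2\pi\imag x}$, the ends are the
points $x_j$ of Lemma \ref{lem:cover}, and $I_j=(x_j,x_{j+1})$. The gap
condition becomes $x_{j+2}-x_j\le1$.

\begin{proposition}\label{prop:sep}
If $f$ is of principal type and satisfies \eqref{G}, then
$\tilde f(W_j)\cap\tilde f(W_{j'})=\emptyset$ for every covering pair
$(j,j')$.
\end{proposition}

By Lemma \ref{lem:cover}, we may take the pair to be $(0,2K)$. Until the
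final step of the proof we assume that $f$ is strict. By \eqref{eq:cover},
\[
 \mathcal R:=[x_{2K+1}-K,\;x_{2K}+1-K]\times[x_1+K-1,\;x_0+K]
 \subset I_0\times I_{2K}.
\]
For $(p,q)\in\mathcal R$, the set $q+\Z$ misses $I_0$, the set $p+\Z$ misses
$I_{2K}$, and $K-1<q-p<K$. Let $L$ be the linear form with
\[
 L\nu(2\pi x)=\pm\sin\pi(x-p)\sin\pi(x-q).
\]
The harmonic function $\ell:=L\circ f$ satisfies $d\ell=\Re(\Psi\,dz)$, where
\[
 \Psi(z)=\mathrm{const}\cdot
 \frac{(z^m-e^{2\pi\imag p})(z^m-e^{2\pi\imag q})}
 {\prod_{j=0}^{2n-1}(z-e^{\imag\alpha_j})},
\]
and $\Psi\,dz$ is real along the circle. In particular, $\ell$ has no
critical points in $\D$.

Let $N$ be the right-continuous step function on $\R$ with $N(p)=0$ which
jumps by $+1$ at each $x_j$ and by $-1$ at each point of $p+\Z$ and $q+\Z$.
Coinciding jumps are added. Then
\begin{equation}\label{eq:N}
 N(q)=1,\qquad N(x+m)=N(x)+2,\qquad N(x+1)\ge N(x).
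\end{equation}
The last inequality holds because $(x,x+1]$ contains at least two ends, by
\eqref{G}. We choose the sign of $L$ so that $d\ell/dx$ has the sign
$(-1)^N$. Then $\ell|_{I_0}$ decreases up to $p$ and increases afterwards,
while $\ell|_{I_{2K}}$ increases up to $q$ and decreases afterwards. Our aim
is to find $(p,q)\in\mathcal R$ with $\ell(p)\ge\ell(q)$.

A suitable branch $\Theta$ of $\frac1\pi\arg\Psi$ is the bounded harmonic
function on $\D$ with boundary values $N(x)-2x/m-1/2$. With
$\zeta:=e^{2\pi\imag/m}$, \eqref{eq:N} and the maximum principle give
\begin{equation}\label{eq:rot}
 \Theta(\zeta^lz)+\frac{2l}m\ge\Theta(z)\qquad(z\in\D,\ l=0,1,2,\dots).
\end{equation}

We use cross-cuts and their angle functions $\tau$, as defined in the
appendix. A \emph{level cut} is a cross-cut on which $\ell$ is constant and
whose end points avoid the ends, $p+\Z$ and $q+\Z$. On a level cut $\Psi\,dz$
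is purely imaginary, so $\Theta+\tau$ is constant. If the cut starts at $a$,
then
\begin{equation}\label{eq:phase}
 \Theta+\tau=N(a)+\tfrac12 .
\end{equation}
If it ends at $b\in(a,a+m)$, Lemma \ref{lem:hopf} (1) gives
\begin{equation}\label{eq:jump}
 N(b)=N(a)+1 .
\end{equation}
Consider a level cut whose end points satisfy $q-m<a<p<b<q$. We call it an
\emph{upper cut} if $N(b)\ge2$, and a \emph{lower cut} if $N(b)\le0$.

The situation has two symmetries.
\begin{itemize}
\item \emph{Exchange} of $I_0$ and $I_{2K}$ replaces $(K,p,q,N)$ by
$(n-K,q,p+m,N-1)$. By \eqref{eq:jump}, it preserves upper cuts and lower
cuts. It also preserves the corner of $\mathcal R$ at which $p$ and $q$ are
least.
\item \emph{Reflection} $x\mapsto-x$ replaces $(K,p,q,N(x))$ by
$(n-K,-p,m-q,1-N(-x))$. It interchanges upper and lower cuts, and
interchanges that corner with the opposite one.
\end{itemize}

\begin{lemma}\label{lem:exist}
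If $\ell(p)<\ell(q)$, there is an upper cut or a lower cut.
\end{lemma}

\begin{proof}
The function $\ell$ tends to $\pm\infty$ at the poles of $\Psi$. So for all
but finitely many $\lambda\in(\ell(p),\ell(q))$, the set $\{\ell=\lambda\}$ in
$\overline\D$ is a finite union of level cuts. (There are no closed
components, by the maximum principle.) Along $(p,q)$, the upward crossings of
the level $\lambda$ outnumber the downward ones by one. By \eqref{eq:jump}, a
cut with both end points in $(p,q)$ accounts for one of each. So some cut
with exactly one end point $b$ in $(p,q)$ has $d\ell/dx>0$ at $b$, which
means that $N(b)$ is even.
\end{proof}

\begin{lemma}\label{lem:corner}
There is no upper cut at the corner of $\mathcal R$ where $p$ and $q$ are
least, and no lower cut at the opposite corner.
\end{lemma}

\begin{proof}
By reflection, it suffices to prove the first assertion. Here
$p=x_{2K+1}-K$ and $q=x_1+K-1$. Let $C$ be the hyperbolic geodesic from $x_1$
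to $x_{2K+1}$. We claim that
\begin{equation}\label{eq:barrier}
 \Theta+\tau_C<\tfrac32\qquad\text{on }C\cap\D .
\end{equation}
The tangent angles of the circular arcs from $x_1$ to $x_{2K+1}$ extend
$\tau_C$ to a bounded harmonic function on $\D$. Its boundary values are
$2x/m+1/2$ on $(x_1,x_{2K+1})$ and $2x/m-1/2$ on $(x_{2K+1},x_1+m)$. So at a
point of $C$ with Poisson kernel $P$,
\begin{equation}\label{eq:poisson}
 \Theta+\tau_C=\int_{x_1}^{x_{2K+1}}NP\,dx+\int_{x_{2K+1}}^{x_1+m}(N-1)P\,dx .
\end{equation}

Translate $x$ so that $x_1=0$, and set $\sigma:=-p\in(0,1)$. Then
$x_{2K+1}=K-\sigma$, and \eqref{G} gives $x_{2i+2}\ge x_{2i+1}\ge i-\sigma$
for $1\le i\le K$. For $0<x<K-\sigma$, the interval $(p,x]$ therefore
contains at most $2+2\lfloor x+\sigma\rfloor$ ends. It contains exactly
$1+\lfloor x\rfloor+\lfloor x+\sigma\rfloor$ points of $(p+\Z)\cup(q+\Z)$.
Hence
\[
 N(x)\le1+\chi(x),\qquad\chi(x):=\lfloor x+\sigma\rfloor-\lfloor x\rfloor .
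\]
The function $D(x):=\int_0^x(\chi-\sigma)$ is $1$-periodic, takes values in
$[-\sigma(1-\sigma),0]$, and attains its minimum at $K-\sigma$. By Lemma
\ref{lem:poisson}, the first integral in \eqref{eq:poisson} is less than
$(1+\sigma)/2$. Exchange turns the first integral into the second and
$\sigma$ into $x_{2K+1}-q=1-\sigma$. So the second is less than
$(2-\sigma)/2$, and \eqref{eq:barrier} follows.

Now let $\Gamma$ be an upper cut, directed from $b$ to $a+m$. We have $N=0$
on $[p,x_1)$ and $N=1$ on $[q,x_{2K+1})$, whereas $N(b)\ge2$ and
$N(a+m)\ge3$. Hence $x_1<b<x_{2K+1}<a+m<x_1+m$. By Lemma \ref{lem:hopf} (2)
and \eqref{eq:phase}, at some point of $C\cap\Gamma$ we have
\[
 \Theta+\tau_C\ge\Theta+\tau_\Gamma-1=N(b)-\tfrac12\ge\tfrac32 ,
\]
contradicting \eqref{eq:barrier}.
\end{proof}

\begin{lemma}\label{lem:both}
For no $(p,q)\in\mathcal R$ is there both an upper cut and a lower cut.
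\end{lemma}

\begin{proof}
Let $\Gamma$ be an upper cut with end points $a,b$, and $\Gamma'$ a lower cut
with end points $a',b'$. They are disjoint, so after an exchange if necessary,
\[
 q-m<a'<a<p<b<b'<q .
\]
Let $l\ge1$ be the integer with $b-1<b'-l\le b$. By \eqref{eq:N}, $N\le0$ at
$b'-l$ and at $b'-l+1$, while $N(b)\ge2$. Thus $b'-l<b$, and $N$ drops by at
least two on $(b,b'-l+1]$. This interval has length less than one, so it
contains a point of $p+\Z$ and a point of $q+\Z$. The first point is at least
$p+1$, so $b'-l>p$. The second, shifted by $l-1$, lies in $(b+l-1,b']$ and is
therefore at most $q-1$, so $b+l<q$. Consequently
\[
 b'-l<b<a'+m-l<a+m<b'-l+m .
\]
Direct $\Gamma$ from $b$ and $\Gamma'$ from $b'$. The rotated cross-cut
$\zeta^{-l}\Gamma'$ starts at $b'-l$, and its angle function is
$\tau_{\Gamma'}(\zeta^lz)-2l/m$. By Lemma \ref{lem:hopf} (2), it meets
$\Gamma$ at a point $z$ where
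$\tau_{\Gamma'}(\zeta^lz)-2l/m\ge\tau_\Gamma(z)-1$. Adding \eqref{eq:rot} and
using \eqref{eq:phase}, we get $N(b')\ge N(b)-1\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
First let $f$ be strict, and suppose that $\ell(p)<\ell(q)$ for all
$(p,q)\in\mathcal R$. A level cut is a regular level curve transversal to the
circle, so it persists under small changes of $(p,q)$, with the same value of
$N(b)$. Hence the parameters admitting an upper cut, and those admitting a
lower cut, form two open subsets of $\mathcal R$. They cover $\mathcal R$ by
Lemma \ref{lem:exist} and are disjoint by Lemma \ref{lem:both}. Neither is
all of $\mathcal R$, by Lemma \ref{lem:corner}. This contradicts the
connectedness of $\mathcal R$. So for some $(p,q)\in\mathcal R$,
\begin{equation}\label{eq:sep}
 \ell|_{I_0}\ge\ell(p)\ge\ell(q)\ge\ell|_{I_{2K}} .
\end{equation}

If $f$ is not strict, approximate it by strict surfaces of principal type.
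The strict inequalities in \eqref{eq:cover} persist, so $(0,2K)$ remains a
covering pair. Along a subsequence, $p$, $q$ and $L$ converge, and
\eqref{eq:sep} holds for $f$ with $(p,q)\in\mathcal R\subset I_0\times I_{2K}$.

In both cases $p$ is the only critical point of $\ell|_{I_0}$. By Proposition
\ref{prop:ext}, $L\tilde f>\ell(p)$ on $W_0$ and $L\tilde f\le\ell(p)$ on
$W_{2K}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a Kobayashi surface of principal type and of order $n\ge2$. Its
analytic extension $\tilde f\colon\Omega\to\R^3_1$ is a proper embedding if
and only if $\alpha_{j+2}-\alpha_j\le2\pi/(n-1)$ for all $j$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:nec}. For the converse, join the angles of
$\mathcal S_n$ to those of $f$ by a segment, obtaining surfaces $f^\lambda$
$(0\le\lambda\le1)$ of principal type. They satisfy \eqref{G} and are strict
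for $\lambda<1$. Each $\tilde f^\lambda$ is a proper immersion, by
Propositions \ref{prop:proper} and \ref{prop:imm}. The set of $\lambda$ for
which $\tilde f^\lambda$ is injective contains $0$, since $\mathcal S_n$
extends to an entire graph. It is closed by Propositions \ref{prop:closed}
and \ref{prop:sep}, and its intersection with $[0,1)$ is open by Proposition
\ref{prop:open}. So it contains $1$.
\end{proof}

For example, the angles $\alpha_{2j}=2\pi j/n$ and
$\alpha_{2j+1}=\alpha_{2j}+\beta$ $(0\le\beta\le\pi/n)$ give a family of
properly embedded surfaces joining the extension of $\mathcal J_n$ to the
entire graph $\mathcal S_n$.

\section{Kobayashi surfaces of general type}

We now allow any Gauss map. The following construction will provide
non-embedded examples. Let $w$ be a M\"obius coordinate which maps $\D$ onto
the upper half-plane. For real numbers $w_1<\dots<w_n$ and non-zero vectors
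$u_1,\dots,u_n\in\R^2$, set
\begin{equation}\label{eq:spinor}
 u=(\xi,\eta):=\sum_{i=1}^n\frac{u_i}{w-w_i},\qquad
 g:=\frac{\xi+\imag\eta}{\xi-\imag\eta},\qquad
 \omega:=\frac{(\xi-\imag\eta)^2}2\,dw .
\end{equation}
Then $dF=(-\xi^2-\eta^2,\xi^2-\eta^2,2\xi\eta)\,dw$.

\begin{lemma}\label{lem:spinor}
Suppose that $\det(u_i,u_j)\le0$ for $i<j$, and that these determinants are
not all zero. Up to a motion and a homothety, \eqref{eq:spinor} defines a
Kobayashi surface of order $n$ with $n$ double ends. If all the determinants
are negative, then \eqref{G} holds with strict inequalities.
\end{lemma}

\begin{proof}
We have
\[
 \det(u(w),u(w'))=(w-w')\sum_{i<j}
 \frac{(w_j-w_i)\det(u_i,u_j)}{(w-w_i)(w-w_j)(w'-w_i)(w'-w_j)} .
\]
Taking $w'=\bar w$ gives $\Im(\xi\bar\eta)<0$, that is $|g|<1$, on the upper
half-plane. Letting $w'\to w$ shows that $u$ has no real zeros either. Also
$\sum u_i\ne0$, since otherwise all $\det(u_1,u_j)$ would vanish. So
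$u\prod(w-w_i)$ is a real vector polynomial of degree $n-1$ without zeros.
Hence $g$ is a Blaschke product of degree $n-1$, up to a unimodular factor.
The form $\omega$ has double zeros at the poles of $g$ and double poles at
the $w_i$, and $g\omega$ is real on the real line. This proves the first
assertion.

If the determinants are negative, the lines $\R u_1,\dots,\R u_n,\R u_1$ turn
successively clockwise by angles $\vartheta_i\in(0,\pi)$ with sum $\pi$. As
$\phi=2\arg u$ is increasing, its increment between the $i$-th end and the
next is at least $2\pi-2\vartheta_i$. These increments sum to $2\pi(n-1)$, so
equality holds throughout. Thus the $\Delta_j$ are alternately $0$ and
$2\pi-2\vartheta_i<2\pi$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $f$ be an arbitrary Kobayashi surface of order $n$.
\begin{enumerate}[\rm(1)]
\item If $n\le3$, then $\tilde f$ is a proper embedding if and only if
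\eqref{G} holds.
\item For any $n$, \eqref{G} is necessary for $\tilde f$ to be a proper
embedding. It is sufficient that no two of the $2n$ closed arcs $\bar J_j$
cover $S^1$.
\item For each $n\ge4$ there is a strict Kobayashi surface of order $n$ whose
analytic extension has a transversal self-intersection.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (1) and (2) is Proposition \ref{prop:nec}. The sufficient
condition in (2), applied to adjacent arcs, implies \eqref{G}. It is an open
condition and excludes covering pairs. In (1) there are no covering pairs
either, by Lemma \ref{lem:cover} (2). So in both cases Proposition
\ref{prop:closed} reduces us to a strict $f$ without covering pairs. Replace
$b_i$ by $\lambda b_i$ $(0\le\lambda\le1)$, and move the ends so that the
$\phi_j$ stay fixed. All these surfaces are strict and have no covering
pairs, and the one with $\lambda=0$ is embedded by Theorem \ref{thm:main}.
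Propositions \ref{prop:closed} and \ref{prop:open} complete the proof of (1)
and (2).

For (3), consider \eqref{eq:spinor} with all $w_i\ne0$. Integrating along the
imaginary axis, we see that $f$ has the same value at $w=0$ and $w=\infty$ if
and only if the symmetric matrix
\[
 M:=\sum_{i,j}\frac{\log|w_i|-\log|w_j|}{w_i-w_j}\,u_i\otimes u_j
\]
vanishes. For $i=j$ the quotient means $1/w_i$. Let $e_1,e_2$ be the standard
basis of $\R^2$. For $\kappa\in[1/2,2]$, $\lambda>0$ and small $\epsilon>0$,
take
\begin{align*}
 (w_1,w_2,w_3,w_4)&=(-\kappa^{-1},\ -\epsilon,\ \kappa,\ \epsilon^{-1}),\\
 (u_1,u_2,u_3,u_4)&=(\kappa^{-1/2}e_2,\ \lambda\epsilon^{1/2}e_1,\
 \kappa^{1/2}e_1,\ -\lambda\epsilon^{-1/2}e_2).
\end{align*}
The first part of Lemma \ref{lem:spinor} applies, and
\[
 M_{11}=-M_{22}=1-\lambda^2
 +2\lambda\frac{\sqrt{\kappa\epsilon}\,\log(\kappa/\epsilon)}{\kappa+\epsilon}.
\]
Let $\lambda=\lambda(\kappa,\epsilon)$ be the positive root of this
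expression. It is continuous, and tends to $1$ uniformly in $\kappa$ as
$\epsilon\to0$. Then, uniformly in $\kappa$,
\[
 M_{12}=\frac{2\log\kappa}{\kappa+\kappa^{-1}}
 +O\bigl(\sqrt\epsilon\,|\log\epsilon|\bigr).
\]
So for small $\epsilon$ the intermediate value theorem gives $\kappa$ with
$M=0$. As $\epsilon\to0$, the direction of $u(0)=-\sum u_i/w_i$ tends to that
of $e_1$, and the direction of $\sum u_i$ tends to that of $-e_2$. Hence
$g(0)\ne g(\infty)$ for small $\epsilon$. The conormals at the two points are
then independent, so the self-intersection is transversal.

Now turn $u_3$ slightly clockwise and $u_4$ slightly counterclockwise. Insert
$n-4$ poles between $w_3$ and $w_4$, with very short vectors whose directions
lie, in clockwise order, between those of $u_3$ and $u_4$. This changes $dF$
arbitrarily little near the closed positive imaginary axis, including $0$ and
$\infty$. By Proposition \ref{prop:ext} and the local coordinates in the
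proof of Proposition \ref{prop:imm}, the two sheets of $\tilde f$ change
arbitrarily little in the $C^1$ sense, so they still meet transversally. By
Lemma \ref{lem:spinor}, the new surface has order $n$ and satisfies
\eqref{G}. A last small change of its ends makes it strict.
\end{proof}

\appendix
\section{Some properties of cross-cuts and the Poisson kernel}

Points of the unit circle are written as $e^{2\pi\imag x/m}$. A
\emph{cross-cut} is a simple regular analytic arc in $\overline\D$ which meets
the circle only at its two end points, and does so perpendicularly. If it
starts at $x=a$, its \emph{angle function} $\tau$ is the continuous function
with initial value $2a/m+1$ such that $e^{\pi\imag\tau}$ is its unit tangent.

\begin{lemma}\label{lem:hopf}
\begin{enumerate}[\rm(1)]
\item If a cross-cut runs from $a$ to $b\in(a,a+m)$, the final value of
$\tau$ is $2b/m$.
\item Let $C_i$ run from $a_i$ to $b_i$, where $a_1<a_2<b_1<b_2<a_1+m$. Then
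$0\le\tau_2-\tau_1\le1$ at some point of $C_1\cap C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hopf's theorem \cite{H}, the tangent of a positively oriented simple
closed curve turns by $2\pi$, exterior angles included. For (1), apply this
to the curve formed by the arc $[a,b]$ and the cross-cut. For (2), let $z$ be
the first point of $C_2$ on $C_1$. Consider the triangle formed by
$[a_1,a_2]$ and the parts of $C_2$ and $C_1$ up to $z$. It lies on one side
of $C_1$, so its interior angle $\pi\beta$ at $z$ has $0\le\beta\le1$. In
units of $\pi$, its total turning is
\[
 \frac{2(a_2-a_1)}m+\frac12+\Bigl(\tau_2(z)-\frac{2a_2}m-1\Bigr)+(1-\beta)
 +\Bigl(\frac{2a_1}m+1-\tau_1(z)\Bigr)+\frac12=2 .
\]
Thus $\tau_2(z)-\tau_1(z)=\beta$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $P(x)\,dx$ be the harmonic measure at a point of the hyperbolic geodesic
joining $a$ to $b\in(a,a+m)$. Then $\int_a^bP\,dx=1/2$. If $D$ is a Lipschitz
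function on $[a,b]$ with $D(a)=0$, $D(b)<0$ and $D(b)\le D\le0$, then
$\int_a^bD'P\,dx<0$.
\end{lemma}

\begin{proof}
Move the point to the origin by an automorphism of $\D$. In terms of the new
angle $\vartheta$, the harmonic measure is $d\vartheta/2\pi$, the arc $[a,b]$
is a half circle, and $P=A+B\cos(\vartheta-\vartheta_0)$ with $A>B\ge0$.
Hence $P(a)+P(b)=\max P+\min P$, the extrema being taken over the whole
circle. If $P$ is not constant, at most one of its two extremal points lies
in $(a,b)$. In every case it follows that
$\int_a^b\max(P',0)\,dx=P(b)-\min P$. Therefore
\[
 \int_a^bD'P\,dx=D(b)P(b)-\int_a^bDP'\,dx\le D(b)\min P<0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{A}
S. Akamine, \emph{Causal characters of zero mean curvature surfaces of
Riemann type in the Lorentz-Minkowski 3-space}, Kyushu J. Math. \textbf{71}
(2017), 211--249.

\bibitem{dB}
C. de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1}
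(2005), 46--69.

\bibitem{FKKRUY1}
S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and K. Yamada,
\emph{Analytic extension of Jorge-Meeks type maximal surfaces in
Lorentz-Minkowski 3-space}, Osaka J. Math. \textbf{54} (2017), 249--272;
arXiv:1509.05853.

\bibitem{FKKRUY2}
S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and K. Yamada,
\emph{Entire zero-mean curvature graphs of mixed type in Lorentz-Minkowski
3-space}, Q. J. Math. \textbf{67} (2016), 801--837; arXiv:1511.07954.

\bibitem{FRUYY}
S. Fujimori, W. Rossman, M. Umehara, K. Yamada and S.-D. Yang,
\emph{Embedded triply periodic zero mean curvature surfaces of mixed type in
Lorentz-Minkowski 3-space}, Michigan Math. J. \textbf{63} (2014), 189--207.

\bibitem{G}
C. Gu, \emph{The extremal surfaces in the 3-dimensional Minkowski space},
Acta Math. Sinica \textbf{1} (1985), 173--180.

\bibitem{HK}
D. Hoffman and H. Karcher, \emph{Complete embedded minimal surfaces of finite
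total curvature}, Geometry V, Encyclopaedia Math. Sci. \textbf{90}, Springer,
1997, 5--93.

\bibitem{H}
H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven},
Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{Kl}
V. A. Klyachin, \emph{Zero mean curvature surfaces of mixed type in Minkowski
space}, Izv. Math. \textbf{67} (2003), 209--224.

\bibitem{K}
O. Kobayashi, \emph{Maximal surfaces in the 3-dimensional Minkowski space
$\mathbb L^3$}, Tokyo J. Math. \textbf{6} (1983), 297--309.

\bibitem{KU}
T. Komatsu and M. Umehara, \emph{Examples of entire zero-mean curvature
graphs of mixed-type in Lorentz-Minkowski space via Konderak's formulas},
arXiv:2505.21869.
\end{thebibliography}
\end{document}
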